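# Uniqueness of rotating black holes with massive, time-dependent dark photons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study gravity coupled to any number of kinetically mixed vector fields, massive or massless. The metric is stationary, axisymmetric and circular, with any number of non-degenerate horizons, but no symmetry or fall-off is imposed on the vector fields. For vanishing cosmological constant we prove that a rotating black hole is a single Kerr–Newman black hole, unless two non-zero masses coincide. This exception is where the known black holes with Proca hair lie. For a positive cosmological constant, and two horizons with different angular velocities, we exclude massive hair for every mass spectrum.

## I. Introduction

One of the simplest links between visible and dark matter is the *dark photon*, an Abelian vector field that mixes kinetically with the Maxwell field [1]. Most experimental searches look for a massive dark photon [2], and models with several such fields are also studied [3]. It is natural to ask whether a black hole in equilibrium can reveal these fields.

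Rogatko [4] found the rotating solution with a massless dark photon and a cosmological constant $\Lambda$. For $\Lambda=0$ he gave a uniqueness theorem, assuming a connected horizon and stationary, axisymmetric gauge fields. It follows the classical Einstein–Maxwell theory [5–7], which has recently advanced. Han, Khuri, Weinstein and Xiong excluded equilibria of several non-degenerate black holes in vacuum and with one Maxwell field [8]; see also [9]. Axisymmetry has been derived without analyticity, in vacuum [10] and for stationary matter of wave type [11]. Massive vector hair was excluded by Bekenstein [12], and for $\Lambda>0$ by Bhattacharya and Lahiri [13].

The results with matter all assume that it *inherits* the stationarity of the metric. This assumption matters: Herdeiro, Radu and Rúnarsson [14] numerically constructed stationary black holes surrounded by two oscillating real Proca fields of equal mass. Inheritance has been established for one real scalar field [15] and for one Maxwell field [16]. To our knowledge, rotating black holes with one real, time-dependent Proca field, or with several of different masses, have not been excluded.

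Our aim is to remove the inheritance assumption and to show that a repeated mass is the only way for uniqueness to fail. We also allow arbitrary masses, any number of fields and any number of horizons. The main new step uses the highest harmonic of the Einstein equations. Far from the hole it would produce a complex Proca wave with zero stress tensor, and no such wave exists.

Sec. II presents the theory and Sec. III its charged solution. Sec. IV gives the boundary conditions and the proof, and ends with the theorems. Sec. V concludes.

## II. Gravity with massive dark photon and dark energy sectors

We take the action

$$S=\int\sqrt{-g}\,d^4x\,\big(R-2\Lambda-\mathcal K_{IJ}F^I_{ab}F^{Jab}-2\mathcal M_{IJ}A^I_aA^{Ja}\big),\qquad \Lambda\ge0, \tag{1}$$

for finitely many real fields. The constant symmetric matrix $\mathcal K$ is positive definite, and $\mathcal M$ is positive semidefinite. The model of [4] has $\mathcal K_{11}=\mathcal K_{22}=1$, $\mathcal K_{12}=\alpha/2$, $|\alpha|<2$ and $\mathcal M=0$. The usual massive dark photon has $\mathcal M=\mathrm{diag}(0,m_0^2)$.

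A linear redefinition makes $\mathcal K$ the identity and $\mathcal M=\mathrm{diag}(m_j^2)$. We call the $m_j\ge0$ the masses. The field equations become

$$G_{ab}+\Lambda g_{ab}=2\sum_j\mathcal T^j_{ab},\qquad dF_j=0,\qquad \nabla^aF_{j\,ab}=m_j^2A_{j\,b}, \tag{2}$$

$$\mathcal T_{ab}=F_{ac}F_b{}^c-\tfrac14g_{ab}F_{cd}F^{cd}+m^2\big(A_aA_b-\tfrac12g_{ab}A_cA^c\big). \tag{3}$$

We omit the label $j$ when discussing one field. A massive field has $F=dA$ and $\nabla^aA_a=0$. A massless field needs no global potential, so magnetic charges are allowed.

Each $F$, and each massive $A$, solves a linear equation

$$\nabla^a\nabla_a\Psi-m^2\Psi=\mathrm{Riem}\star\Psi, \tag{4}$$

where $\star$ denotes a sum of contractions.

As in [4], the line element is circular:

$$ds^2=-N^2dt^2+X(d\phi-w\,dt)^2+q. \tag{5}$$

Here $N$, $X$, $w$ and the metric $q$ are defined on the two-dimensional orbit space. The Killing fields are $T=\partial_t$ and $\Phi=\partial_\phi$. A field is called *invariant* if both preserve it.

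Let $n=N^{-1}(T+w\Phi)$, $E_j=-i_nF_j$ and $B_j=i_n{*F_j}$. Then

$$G_{ab}n^an^b-\Lambda=\sum_j\big(|E_j|^2+|B_j|^2+m_j^2|A_j|_n^2\big), \tag{6}$$

where $|\cdot|_n$ is the positive norm defined by $n$. The left side is invariant. So the fields are *$t$-bounded*: over each compact subset of the orbit space, they are bounded uniformly in $t$ and $\phi$.

## III. Charged solution

For the massless fields put $\mathcal F_j={*F_j}+iF_j$. These forms are closed and satisfy $*\mathcal F_j=i\mathcal F_j$. They contribute $\sum_j\mathcal F_{j\,ac}\bar{\mathcal F}_{j\,b}{}^c$ to the right side of the Einstein equations. A constant unitary mixing of the $\mathcal F_j$ therefore maps solutions to solutions with the same metric.

The charges of a horizon section $S$ form the complex vector $Z_j=\frac1{4\pi}\oint_S\mathcal F_j$. A unitary mixing brings it to the form

$$Z=(Q,0,\dots,0),\qquad Q^2=\sum_j|Z_j|^2. \tag{7}$$

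Conversely, every $Z$ is realized by a unitary mixing of the Kerr–Newman(–de Sitter) solution of charge $Q$, with the massive fields set to zero. In the model of [4], with electric charges $e$ and magnetic charges $g$,

$$Q^2=e_F^2+e_B^2+g_F^2+g_B^2+\alpha\,(e_Fe_B+g_Fg_B). \tag{8}$$

The radial function printed in [4] has the cross term $\alpha(e_Fg_B+e_Bg_F)$. The potentials defined there give (8) instead.

## IV. Uniqueness theorem for rotating dark photon black holes

### A. Boundary conditions

We consider smooth solutions of (2) with the following properties.

**(B1)** The exterior is $\mathcal D=\mathbb R\times\Sigma$ with the metric (5), where $N>0$, and $X>0$ off the axis. The closure $\bar\Sigma$ is $\mathbb R^3$ if $\Lambda=0$, and $S^3$ if $\Lambda>0$, with finitely many balls removed. There is at least one ball, the balls are disjoint and centred on the axis, and $\Phi$ is the standard rotation.

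**(B2)** Each boundary sphere $S_i$ is the bifurcation surface of a bifurcate Killing horizon of $K_i=T+\Omega_i\Phi$, and $\mathcal D$ is one of its wedges. The metric and the Killing fields extend smoothly across the horizon, and their flows preserve the closed wedge. The slice $t=0$ is smooth and spacelike up to $S_i$. The vector fields are smooth up to and including the horizons.

**(B3)** If $\Lambda=0$, then in Cartesian coordinates $(t,x)$ on the end, $\partial^\nu(g_{ab}-\eta_{ab})=O(r^{-1-|\nu|})$ for all $\nu$, where $r=|x|$.

On $S_i$ we have $N=0$, $dN\ne0$ and $w=\Omega_i$, and $S_i$ is totally geodesic.

For $\Lambda=0$, the Hamiltonian constraint on $t=0$ reads

$$2G_{ab}n^an^b=\partial_k(\partial_lg_{kl}-\partial_kg_{ll})+O(r^{-4}).$$

The flux of the bracket through large spheres is bounded, and (6) is non-negative. Hence

$$F_j\ \text{and}\ m_jA_j\ \text{are bounded and square integrable on the end.} \tag{9}$$

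### B. Co-rotation with the horizons

We first need a continuation principle that also holds in the ergoregion. The Gaussian transform used here is a standard device; cf. [17].

Let $\Psi$ be a $t$-bounded solution of (4) that vanishes on a non-empty invariant open set. Off the axis, each Fourier mode $u(t,x)$ of its components in $\phi$ solves a system with principal part $-N^{-2}\partial_t^2+\Delta_q$ and coefficients independent of $t$. The function

$$v(\tau,x)=\int e^{-(\tau-t)^2}u(t,x)\,dt$$

is entire in $\tau$ and solves the same system in the sense of distributions.

For $\tau=is$ with $s$ real, the principal part becomes the elliptic operator $N^{-2}\partial_s^2+\Delta_q$. So $v(is,x)$ is smooth, and it vanishes on an open set. By Aronszajn's unique continuation theorem for $|\Delta v|\le C(|v|+|\nabla v|)$ [18], it vanishes everywhere. By analyticity $v=0$ for real $\tau$. The Fourier transform of a Gaussian has no zeros, so $u=0$. This proves:

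**Lemma 1.** *A $t$-bounded solution of (4) that vanishes on a non-empty invariant open set vanishes on $\mathcal D$.*

Now fix a horizon, with generator $K$, branches $\mathcal H^\pm$ and bifurcation surface $S$. The Raychaudhuri equation gives

$$0=R_{ab}K^aK^b=2\sum_j\big(|i_KF_j|^2+m_j^2A_j(K)^2\big)\quad\text{on }\mathcal H^\pm.$$

The form $i_KF$ is orthogonal to the null vector $K$, so every term is non-negative and must vanish. Also $|i_K{*F}|^2=|i_KF|^2$. Thus $i_KF$, $i_K{*F}$ and $m\,{*A}$ pull back to zero on $\mathcal H^\pm$. By Cartan's formula and (2), so do $\mathcal L_KF$, $\mathcal L_K{*F}$ and $m\mathcal L_KA$.

Let $\chi_s$ be the flow of $K$, and put $F'=\chi_s^*F-F$ and $A'=\chi_s^*A-A$. These solve the linear field equations. The forms $F'$, $*F'$ and $mA'$ pull back to zero on both branches.

In a null tetrad adapted to $\mathcal H^+$, this says that the Newman–Penrose scalars $\varphi_0$ and $\varphi_1$ of $F'$ vanish on $\mathcal H^+$. The Maxwell equation that transports $\varphi_2$ along the generators is then homogeneous, because its current term is a tangential component of $m^2A'$. At $S$, the scalar $\varphi_2$ is a component of $F'$ tangent to $\mathcal H^-$, so it vanishes there. Hence $F'=0$ on $\mathcal H^+$, and likewise on $\mathcal H^-$.

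To continue into $\mathcal D$ we follow Ionescu and Klainerman [19]. Near a point $p\in S$ write $\mathcal D=\{u>0,\ v>0\}$, with $g^{-1}(du,dv)=1$ at $p$. Extend $F'$ by zero outside $\mathcal D$. The extension is Lipschitz. It solves (4) weakly, since $F'$ vanishes on the boundary and the boundary is null.

The extension vanishes where $f=u+v+Luv<0$. A non-zero null vector $\xi$ at $p$ with $\xi(f)=0$ satisfies $\xi(v)=-\xi(u)$, and its part tangent to $S$ has squared length $2\xi(u)^2$. Therefore

$$\nabla^2f(\xi,\xi)=\nabla^2(u+v)(\xi,\xi)-2L\,\xi(u)^2<0$$

for large $L$. The non-characteristic surface $f=0$ is thus strongly pseudoconvex at $p$.

By Hörmander's theorem [20], an $H^1$ solution of $|\Box\Psi|\le C(|\Psi|+|\partial\Psi|)$ that vanishes on $\{f<0\}$ vanishes near $p$. The underlying Carleman estimate applies to each component, and the neighbourhood depends only on $g$, $f$ and $C$.

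The same neighbourhood therefore works for every translate of $F'$ by $T$ and $\Phi$. So $F'$ vanishes on an invariant open set. It is $t$-bounded, so Lemma 1 gives $F'=0$, and then $mA'=0$ by (2).

**Lemma 2.** *Every $F_j$ and every massive $A_j$ is preserved by every $K_i$. If two of the $\Omega_i$ differ, or if $\Phi$ preserves the fields, then the fields are invariant.*

### C. Decay of oscillating fields

Let $\Lambda=0$. We need a lower bound on the decay of a mode. The argument adapts that of Froese and Herbst [21], and we give it in full.

Let a solution of (4) have Cartesian components $e^{-i\omega t}\psi(x)$ on the end, with $\omega$ real, and set $\sigma=\omega^2-m^2$. Define

$$h^{kl}=g^{kl},\qquad h^{kl}b_k=\omega g^{0l},\qquad c=-\omega^2(1+g^{00}),\qquad D=\nabla^h-ib.$$

The quantities $h_{kl}-\delta_{kl}$, $b$ and $c$ are real and decay as in (B3). Treating the components of $\psi$ as scalars, we obtain from (4)

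$$|P\psi|\le Cr^{-2}(|D\psi|+|\psi|),\qquad P=D^kD_k+\sigma+c. \tag{10}$$

Fix $\delta>0$. Let $H(r)$ be a weight with bounded $H'\ge0$ such that

$$|rH''|\le2H',\qquad \sigma+H'^2+rH'H''\ge\delta\mu,\qquad \mu:=1+H'^2. \tag{11}$$

All constants below are independent of $H$.

Put $Y=r\nabla^hr$, $\mathcal Y=D_Y+\frac32$ and $\tau=H'/r$. Then $\nabla Y=\mathrm{Id}+O(r^{-1})$ and $\Delta_hH=O(\tau)$. The operator $P_H=e^HPe^{-H}$ satisfies

$$P_Hv=D^kD_kv+\mathcal Vv-2\tau\mathcal Yv+O(\tau)v,\qquad \mathcal V=\sigma+c+|\nabla H|^2,$$

with $\mathcal V=\sigma+H'^2+O(\mu/r)$ and $Y\mathcal V=2rH'H''+O(\mu/r)$.

For $v$ compactly supported in $r>R$, integration by parts gives

$$-2\,\mathrm{Re}\langle P_Hv,\mathcal Yv\rangle\ge\int\big(2|Dv|^2+2rH'H''|v|^2\big)-C\int r^{-1}\big(|Dv|^2+\mu|v|^2\big),$$

$$\mathrm{Re}\langle P_Hv,v\rangle=\int\big(\mathcal V|v|^2-|Dv|^2\big).$$

In the first line, the positive term $4\tau|\mathcal Yv|^2$ absorbs $O(\tau)|v||\mathcal Yv|$ at the cost of $C\tau|v|^2\le C\mu r^{-1}|v|^2$. The curvature $db=O(r^{-2})$ contributes $O(r^{-1})|v||Dv|$.

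Add $2-\theta$ times the second line to the first, with $\theta=\delta/(1+|\sigma|)$. By (11), the main terms on the right are at least $\int(\theta|Dv|^2+\delta\mu|v|^2)$. The left side is at most $C\|rP_Hv\|(\|Dv\|+\|v\|)$. For $R$ large, independently of $H$, we conclude that

$$\int\big(|Dv|^2+\mu|v|^2\big)\le C\int r^2|P_Hv|^2.$$

Suppose $e^H\psi\in L^2$. Local elliptic estimates then give $e^HD\psi\in L^2$. Apply the last inequality to $e^H\psi$, cut off in $R<r<R+1$ and in $L<r<2L$. The outer cutoff terms tend to zero as $L\to\infty$, and the right side of (10) is absorbed for large $R$. Thus

$$\int_{r>R+1}e^{2H}|\psi|^2\le C\int_{R<r<R+1}e^{2H}\big(|\psi|^2+|D\psi|^2\big). \tag{12}$$

Assume now that $e^{\lambda_0r}\psi\in L^2$, where $\lambda_0\ge0$ and $\sigma+\lambda_0^2>0$. Choose

$$2\delta=\inf_{\lambda\ge\lambda_0}\frac{\sigma+\lambda^2}{1+\lambda^2}>0.$$

For $\lambda\ge\lambda_0$, take $H(0)=0$ and $H'=\lambda+\delta(1+r/L)^{-2}$. This weight obeys (11), since $|rH'H''|\le2\delta H'\le\delta\mu$. Also $H-\lambda r$ is bounded for each $L$.

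Letting $L\to\infty$ in (12) shows that $e^{\lambda r}\psi\in L^2$ implies $e^{(\lambda+\delta)r}\psi\in L^2$. By iteration this holds for every $\lambda$. Finally, take $H=\lambda r$ in (12) and let $\lambda\to\infty$. This forces $\psi=0$ for $r>R+2$.

**Lemma 3.** *If $e^{\lambda r}\psi\in L^2$ for some $\lambda\ge0$ with $\lambda^2>m^2-\omega^2$, then $\psi$ vanishes for large $r$.*

### D. Oscillating hair requires equal masses

Let $\Lambda=0$, and let all horizons have the same angular velocity $\Omega\ne0$. Suppose the fields are not invariant. Expand them in harmonics with $\mathcal L_\Phi F_{j,k}=ikF_{j,k}$. By Lemma 2, the $k$-th harmonic has frequency $k\Omega$.

By (9), Lemma 3 with $\lambda=0$, and Lemma 1,

$$F_{j,k}=0\quad\text{whenever}\quad|k\Omega|>m_j.$$

So the massless fields are invariant, and only finitely many harmonics occur. The fields are real, so there is a highest harmonic $k_*\ge1$.

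Put $\omega=k_*\Omega$, and let $J$ be the set of fields that contain this harmonic. For $j\in J$ we have $m_j\ge|\omega|>0$. Write $A_{j,k_*}=e^{-i\omega t}\psi_j(x)$ on the end, and set $\kappa_j=(m_j^2-\omega^2)^{1/2}$.

The metric is axisymmetric, so the harmonic $2k_*$ of the Einstein equations reads

$$\sum_{j\in J}\mathcal T^j[A_{j,k_*}]=0. \tag{13}$$

Here (3) is evaluated on complex fields *without* complex conjugation. We now extract a plane wave from (13).

Let $\psi=(\psi_j)_{j\in J}$, and define

$$M(r)=\max_{|x|=r}|\psi|,\qquad \lambda=-\limsup_{r\to\infty}r^{-1}\log M(r).$$

Since $\psi$ is bounded, $\lambda\ge0$. By Lemma 1, no $\psi_j$ vanishes near infinity. Lemma 3 therefore gives

$$\lambda\le\kappa_j\quad\text{for all }j\in J. \tag{14}$$

The function $\ell(r)=\log M(r)+\lambda r$ has $\limsup\ell(r)/r=0$. Given $\epsilon>0$, choose a large $r_0$ with $\ell(r_0)\ge-\epsilon r_0/10$. Let $r_*$ maximize $\ell(r)-\epsilon|r-r_0|$ over $r\ge R$. Then

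$$\ell(r)\le\ell(r_*)+\epsilon|r-r_*|\quad\text{for all }r\ge R.$$

Since $\ell(r)\le\epsilon r/10+C_\epsilon$, we have $r_*\ge r_0/2$ when $r_0$ is large.

Taking $\epsilon=1/\nu$, we obtain points $x_\nu\to\infty$ with $|\psi(x_\nu)|=M(|x_\nu|)>0$ and

$$\frac{|\psi(x_\nu+y)|}{|\psi(x_\nu)|}\le\exp\Big(\frac{|y|}{\nu}-\lambda\big(|x_\nu+y|-|x_\nu|\big)\Big).$$

Pass to a subsequence with $x_\nu/|x_\nu|\to e$. By (10) and interior elliptic estimates, a further subsequence of $\psi(x_\nu+y)/|\psi(x_\nu)|$ converges in $C^1_{\rm loc}(\mathbb R^3)$. Its limit $\psi^\infty$ satisfies

$$\Delta\psi_j^\infty=\kappa_j^2\psi_j^\infty,\qquad|\psi^\infty(0)|=1,\qquad|\psi^\infty(y)|\le e^{-\lambda e\cdot y}.$$

The Lorenz condition and (13) pass to the limit, with the Minkowski metric.

The function $e^{\lambda e\cdot y}\psi_j^\infty$ is bounded. Its Fourier transform is supported where

$$|\xi|^2+2i\lambda\,e\cdot\xi+\kappa_j^2-\lambda^2=0.$$

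By (14), this set is empty if $\kappa_j>\lambda$, and equals $\{0\}$ if $\kappa_j=\lambda$. So the function is zero in the first case and constant in the second.

Suppose that the masses $m_j$, $j\in J$, are distinct. Then exactly one field survives in the limit. It is a plane wave $a_be^{ip_cx^c}$ with

$$a\ne0,\qquad p_c=(-\omega,i\lambda e),\qquad p_cp^c=-m^2,\qquad p^ca_c=0.$$

For this wave, (13) becomes

$$2m^2a_aa_b-(p_ap_b+m^2\eta_{ab})\,a_ca^c=0. \tag{15}$$

The trace of (15) is $-m^2a_ca^c=0$. Substituting back gives $a_aa_b=0$, so $a=0$. This contradiction proves:

**Lemma 4.** *Let $\Lambda=0$ and let all $\Omega_i$ equal $\Omega\ne0$. If the fields are not invariant, then $m_j=m_l\ge|\Omega|$ for some $j\ne l$.*

### E. Invariant fields

Assume now that all fields are invariant, with $\Lambda\ge0$. For massive fields, the vanishing statement below is that of [12,13]. We give a direct proof that also covers uncharged massless fields. Norms and divergences refer to the metric of $\Sigma$.

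The map $(t,\phi)\mapsto(-t,-\phi)$ is an isometry. So the part $a$ of a massive potential along the orbit space solves the field equation by itself:

$$\nabla^k\big(N(da)_{kl}\big)=m^2Na_l.$$

Multiply by $a^l$ and integrate. There are no boundary terms, by $N|_{S_i}=0$ and (9). Hence $a=0$.

For a massless field, $F(T,\Phi)$ and ${*F}(T,\Phi)$ are constant and vanish on the axis. In both cases, therefore,

$$F=E\wedge N\,dt+d\zeta\wedge(d\phi-w\,dt),\qquad NE=dV-\zeta\,dw,$$

where $d\zeta=-i_\Phi F$, $V=A_t+w\zeta$ and $dA_t=-i_TF$. For a massive field we take $\zeta=A(\Phi)$ and $A_t=A(T)$. The Einstein equations now give

$$\mathcal R:=R_{ab}\Phi^a\Phi^b=X\Lambda+\sum_j\big(X|E_j|^2+X|B_j|^2+2m_j^2\zeta_j^2\big)\ge0. \tag{16}$$

Consider a field that is either massive, or massless with no charge on any horizon. The jumps of $\zeta$ between axis segments are proportional to the magnetic charges. So in both cases we may take $\zeta=0$ on the whole axis, and then $f=\zeta/X$ is smooth.

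The field equations and the Killing identity for $\Phi$ read

$$\mathrm{div}\,E=\frac{m^2V}{N},\qquad \mathrm{div}\frac{N\,d\zeta}{X}=E\cdot dw+\frac{m^2N\zeta}{X},\qquad \mathrm{div}\frac{N\,dX}{X}=-\frac{X|dw|^2}{N}-\frac{2N\mathcal R}{X}.$$

The substitution $\zeta=fX$ is suggested by Wald's solution $A=\Phi^\flat$ [22]. Take $X$ times the second equation minus $\zeta$ times the third:

$$\mathrm{div}(NX\,df)=N^{-1}X\,dV\cdot dw+m^2NXf+2N\mathcal Rf.$$

Combining this with the first equation, the terms in $dV\cdot dw$ cancel:

$$\mathrm{div}\big(VE+NXf\,df\big)=\frac{|dV|^2+m^2V^2}{N}+N\big(X|df|^2+(m^2X+2\mathcal R)f^2\big). \tag{17}$$

The flux through $S_i$ is $\oint VE$. For a massive field, $V=NA(n)$ vanishes there. For a massless field, $V$ is constant on $S_i$ and $\oint E=0$.

If $\Lambda=0$, we must also estimate the flux at infinity. On each coordinate sphere, Hardy's inequality gives

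$$\int\zeta^2\sin^{-3}\vartheta\,d\vartheta\le C\int(\partial_\vartheta\zeta)^2\sin^{-1}\vartheta\,d\vartheta.$$

With (9) this shows that $f\in L^2$ on the end.

Next, $A_t/r\in L^2$. For a massive field this follows from (9). For a massless field it follows from $dA_t\in L^2$ and Hardy's inequality, after fixing the additive constant. Since $wX=O(1)$, also $V/r\in L^2$.

Finally, $X\,df=d\zeta-f\,dX$, with $|d\zeta|\le Cr|F|$ and $|dX|\le Cr$. A cutoff in $L<r<2L$ thus contributes at most

$$C\int_{L<r<2L}\big(r^{-1}|V||F|+|f||F|+f^2\big)\longrightarrow0.$$

So the non-negative right side of (17) vanishes. For $m>0$ this gives $V=f=0$. For $m=0$ it gives $dV=df=0$ and $f\mathcal R=0$. Then either $f=0$ or $\mathcal R\equiv0$, and each implies $F=0$, the latter by (16).

**Lemma 5.** *If all fields are invariant, then every massive field vanishes. So does every massless field that has no charge on any horizon.*

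### F. Connectedness of the horizon

Let $\Lambda=0$, with only invariant massless fields present. The differential inequality below, and the choice of the point on the axis, are due to Han, Khuri, Weinstein and Xiong [8]. We check that they extend to several Maxwell fields and finish with a barrier argument.

The function $\rho=N\sqrt X$ is harmonic on the orbit space. Together with its conjugate $z$, it maps the open orbit space diffeomorphically onto the half-plane $\rho>0$ [5,23]. Write

$$N=e^U,\qquad q=e^{2\gamma-2U}(d\rho^2+dz^2),\qquad\beta=\tfrac12\rho e^{-2U}dw.$$

For a one-form $\xi$ put $\hat\xi=\xi_\rho+i\xi_z$. Each Maxwell field enters the Einstein equations additively. With the flat operators of the $(\rho,z)$ plane, these equations give

$$\widehat{d\gamma}=\rho\Big(\widehat{dU}^{\,2}-\hat\beta^2-\sum_j(\hat E_j^2+\hat B_j^2)\Big), \tag{18}$$

$$\Delta\gamma=-|\widehat{dU}|^2+3|\hat\beta|^2+\sum_j\big(|\hat E_j|^2+|\hat B_j|^2\big).$$

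The triangle inequality yields

$$\Delta\gamma+\rho^{-1}|\nabla\gamma|\ge0. \tag{19}$$

To find the boundary values of $\gamma$, use

$$e^{-2\gamma}=\frac{|d\rho|_q^2}{N^2}=|d\sqrt X|_q^2+\frac{\langle dX,dN\rangle_q}{N}+\frac{X|dN|_q^2}{N^2}.$$

The first term tends to $1$ at the axis and at infinity. The second is smooth on $\bar\Sigma$, because the $S_i$ are totally geodesic, and it vanishes on the axis.

Thus $\gamma\to0$ at the axis and at infinity, $\limsup\gamma\le0$ at the poles, and $\gamma\to-\infty$ at all other horizon points. By (19) and the strong maximum principle, $\gamma<0$ for $\rho>0$.

Suppose an axis segment joins two horizons. Since $N$ vanishes at both ends, $U_z=0$ at some interior point $z_0$. On the axis, $\beta$ and the $\rho$-components of $dU$, $E_j$ and $B_j$ vanish. So (18) gives

$$\lim_{\rho\to0}\rho^{-1}\gamma_\rho(\rho,z_0)=\sum_j\big(E_{j,z}^2+B_{j,z}^2\big)\ge0. \tag{20}$$

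For small $d>0$, consider on the rectangle $0\le\rho\le d/2$, $|z-z_0|\le2d$ the function

$$\eta=\rho^2\Big(1-\frac{(z-z_0)^2}{d^2}+\frac{2\rho}{d}\Big).$$

Wherever $\eta>0$ we have $\eta_\rho>0$ and

$$\Delta\eta-\rho^{-1}|\nabla\eta|\ge\frac{6\rho}{d}-\frac{4\rho}{d}-\frac{2\rho^2}{d^2}>0.$$

On three sides of the rectangle $\eta\le0$, and on the side $\rho=d/2$ we have $\gamma<0$. So $\gamma+\epsilon\eta\le0$ on the boundary for some $\epsilon>0$.

At a positive interior maximum of $\gamma+\epsilon\eta$ we would have $\eta>0$ and $|\nabla\gamma|=\epsilon|\nabla\eta|$. Then (19) would give

$$0\ge\Delta(\gamma+\epsilon\eta)\ge\epsilon\big(\Delta\eta-\rho^{-1}|\nabla\eta|\big)>0.$$

Hence $\gamma(\rho,z_0)\le-\epsilon\rho^2$, which contradicts (20).

**Lemma 6.** *If $\Lambda=0$ and the fields are invariant and massless, there is exactly one horizon.*

### G. Uniqueness of solutions

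Let $\Lambda=0$, and suppose that some $\Omega_i\ne0$ or that $\Phi$ preserves the fields. By Lemmas 2 and 4, the fields are invariant unless all horizons share an angular velocity $\Omega\ne0$ and some mass $m\ge|\Omega|$ is repeated.

When the fields are invariant, Lemma 5 removes the massive ones and Lemma 6 leaves a single horizon. After the mixing (7), all massless fields but one are uncharged, and they vanish by Lemma 5. The remaining field is stationary and square integrable, so it decays as $r^{-2}$ by standard elliptic estimates.

The classical theorem [6,7] now applies. It states that a regular, asymptotically flat, stationary axisymmetric Einstein–Maxwell exterior, with invariant field and one non-degenerate horizon, is subextremal Kerr–Newman. We have proved:

**Theorem 1.** *Let $\Lambda=0$, and let a solution of (2) satisfy (B1)–(B3). Assume that at least one horizon rotates, or that the fields are axisymmetric. Then one of the following holds.*

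1. *The horizon is connected, all massive fields vanish, and the solution is the subextremal Kerr–Newman solution of Sec. III. It is determined by its mass, angular momentum and charge vector $Z$.*
2. *The fields are not axisymmetric, all horizons have the same angular velocity $\Omega\ne0$, and two fields have the same mass $m\ge|\Omega|$.*

*In particular, the first alternative holds whenever the non-zero masses are pairwise distinct. This includes a photon mixed with a dark photon of any mass.*

For $\Lambda>0$, only Lemmas 2 and 5 are needed. If there are exactly two horizons, their charges are opposite by Gauss's law, so one mixing (7) serves for both.

**Theorem 2.** *Let $\Lambda>0$, and let a solution of (2) satisfy (B1) and (B2). Assume that two horizons have different angular velocities, or that the fields are axisymmetric. Then, for any masses, all massive fields vanish and all massless fields are invariant. If there are exactly two horizons, the solution is a unitary mixing of an Einstein–Maxwell–$\Lambda$ solution with a single Maxwell field.*

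## V. Conclusions

The uniqueness theorem of [4] is the special case of Theorem 1 with two massless invariant fields and a connected horizon. Theorem 1 allows any number of fields and horizons, arbitrary masses and arbitrary time dependence. It shows that a single massive dark photon cannot form stationary hair on a rotating black hole, even by oscillating, and that several dark photons of different masses cannot do so together.

For two fields of equal mass, the sum of the two copies of (15) vanishes when $a_2=\pm ia_1$. This is the complex Proca field of [14]. The solutions found there have $m>|\Omega|$ and fall under the second alternative, so on this numerical evidence the mass condition cannot be dropped. Theorem 2 shows that a cosmological horizon rotating relative to the black hole removes this hair as well.

We have assumed circularity and non-degenerate horizons throughout. We have not treated non-axisymmetric fields when all horizons are non-rotating ($\Lambda=0$) or all co-rotate ($\Lambda>0$). For $\Lambda>0$ and two horizons, Theorem 2 reduces uniqueness to the corresponding Einstein–Maxwell problem, which we do not solve here.

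## References

[1] B. Holdom, Phys. Lett. B **166**, 196 (1986).

[2] A. Caputo, A. J. Millar, C. A. J. O'Hare and E. Vitagliano, Phys. Rev. D **104**, 095029 (2021).

[3] J. Jaeckel and S. Monath, arXiv:2606.26240.

[4] M. Rogatko, *Dark photon - dark energy stationary axisymmetric black holes*, arXiv:2404.10236.

[5] B. Carter, in *Black Holes*, edited by C. DeWitt and B. S. DeWitt (Gordon and Breach, 1973).

[6] P. O. Mazur, J. Phys. A **15**, 3173 (1982); G. L. Bunting, Ph.D. thesis, University of New England (1983).

[7] J. L. Costa, Class. Quantum Grav. **27**, 035010 (2010).

[8] Q. Han, M. Khuri, G. Weinstein and J. Xiong, *Kerr black hole uniqueness*, arXiv:2608.23325; *Electrovacuum black hole uniqueness*, arXiv:2609.11140.

[9] Y. Huang, J. Li and X.-P. Zhu, arXiv:2611.03766.

[10] Y. Huang, J. Li, J. Li and X.-P. Zhu, arXiv:2611.16853.

[11] S. Alexakis, *Extension of symmetry and the uniqueness of black holes*, arXiv:2612.32747.

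[12] J. D. Bekenstein, Phys. Rev. D **5**, 1239 and 2403 (1972).

[13] S. Bhattacharya and A. Lahiri, arXiv:1102.0053.

[14] C. Herdeiro, E. Radu and H. Rúnarsson, *Kerr black holes with Proca hair*, arXiv:1603.02687.

[15] A. A. H. Graham and R. Jha, arXiv:1407.6573; I. Smolić, arXiv:1501.04967.

[16] P. Tod, arXiv:gr-qc/0611035; P. T. Chruściel, L. Nguyen, P. Tod and A. Vasy, arXiv:1802.09915.

[17] J. Rauch and M. Taylor, Indiana Univ. Math. J. **22**, 277 (1972); N. Lerner, J. Differential Equations **71**, 255 (1988).

[18] N. Aronszajn, J. Math. Pures Appl. **36**, 235 (1957).

[19] A. D. Ionescu and S. Klainerman, arXiv:0711.0042; see also N. Lerner, arXiv:1601.07814.

[20] L. Hörmander, *The Analysis of Linear Partial Differential Operators IV* (Springer, 1985), Sec. 28.3.

[21] R. Froese and I. Herbst, Commun. Math. Phys. **87**, 429 (1982).

[22] R. M. Wald, Phys. Rev. D **10**, 1680 (1974).

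[23] G. Weinstein, arXiv:gr-qc/9412036; P. T. Chruściel and J. L. Costa, Astérisque **321**, 195 (2008).
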